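# Convex vertices make guarding hard: the art gallery problem parameterized by reflex vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For geodesic problems, a polygon with $r$ reflex vertices can be replaced by one with $O(r)$ vertices. Giannopoulos asked in 2016 whether the number of reflex vertices also controls the art gallery problem: is it fixed-parameter tractable in $r$? We prove that the classical problem is W[1]-hard in $r$ for simple polygons, both for point guards and for vertex guards. We also complete the classification of the nine standard variants, in which the guards and the targets each range over the vertices, the boundary, or the whole polygon. A variant is W[1]-hard if the guards or the targets range over the whole polygon, and fixed-parameter tractable otherwise.

## 1. Introduction

Let $P$ be a closed simple polygon with rational coordinates and $n$ vertices, $r$ of them reflex. We write $N$ for the input length.

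Aichholzer, Hackl, Korman, Pilz and Vogtenhuber [3] argue that $r$ often measures the difficulty of a polygon problem better than $n$ does. They replace $P$, in linear time, by a polygon with $O(r)$ vertices that preserves all geodesics of $P$. We determine whether this principle extends to guarding.

Two points *see* each other if the segment between them lies in $P$. For $X,Y\in\{\text{Vertex},\text{Boundary},\text{Point}\}$, the *$X$–$Y$ art gallery problem* asks whether at most $k$ guards placed in $X$ can see all of $Y$. The three words denote the vertex set, $\partial P$ and $P$. Point–Point is the classical problem, and Vertex–Point is the classical vertex guard problem. If $r\ge1$, the reflex vertices guard $P$, so only $k<r$ is of interest.

### Previous results

- Point–Point is solvable in time $N^{O(k)}$, hence $N^{O(r)}$. This appears in Efrat and Har-Peled [8], who credit Sharir.
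- Bonnet and Miltzow [6] proved that Point–Point and Vertex–Point are W[1]-hard in $k$. Their reductions do not bound $r$ in terms of the parameter.
- Giannopoulos then asked whether guarding is fixed-parameter tractable (FPT) in $r$; see [2]. Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi [2] proved this for Vertex–Vertex, Vertex–Boundary and Boundary–Vertex. They left the other six variants open.
- Hengeveld and Miltzow [9] proved that Point–Point is FPT in $r$ for polygons of fixed *vision-stability*.
- Point–Point, Boundary–Point and Point–Boundary are $\exists\mathbb R$-complete [1, 10], and Boundary–Boundary is in NP [11]. These results do not decide tractability in $r$.

### New results

**Theorem 1.** *In simple polygons, the $X$–$Y$ art gallery problem parameterized by $r$ is W[1]-hard if $X$ or $Y$ is Point. Otherwise it is FPT.*

The six bold entries are new.

| guards \ targets | Vertex | Boundary | Point |
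|---|---|---|---|
| Vertex | FPT [2] | FPT [2] | **W[1]-hard** |
| Boundary | FPT [2] | **FPT** | **W[1]-hard** |
| Point | **W[1]-hard** | **W[1]-hard** | **W[1]-hard** |

Our reductions increase the parameter only linearly. A *binary CSP* has variables with explicit finite domains, and constraints that list the allowed values of pairs of variables. It is W[1]-hard in the number of constraints, because it contains Clique. The problem *$q$-SUM* asks whether one can pick an integer from each of $q$ lists so that the sum is zero.

**Theorem 2.** *There are polynomial-time reductions producing simple polygons with $k,r=O(q)$:*

*(a) from binary CSP with $q$ constraints to each of the five variants involving Point, using rational coordinates with $O(\log N)$ bits;*

*(b) from $q$-SUM to Point–Point, Point–Boundary and Boundary–Point.*

By (b), improving the $N^{O(r)}$ algorithm for the classical problem to $f(r)N^{o(r)}$ would solve $q$-SUM in time $f'(q)N^{o(q)}$. We state lower bounds as reductions and do not use the Exponential Time Hypothesis, whose refutation has been announced (see [12]).

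The next result rules out an analogue of [3] for guarding.

**Corollary 3.** *Fix one of the five hard variants, and let $b$ be the maximum bit length of an input coordinate.*

*(a) Unless $\mathrm{FPT}=\mathrm W[1]$, no FPT algorithm produces an equivalent instance whose number of vertices is bounded by a computable function of $r$.*

*(b) Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no polynomial-time algorithm produces an equivalent instance of length $(r+b)^{O(1)}$.*

We do not address the separate question in [3] about computing minimum subsuming polygons.

### Method

We encode a circulation in a rectangular room with $O(q)$ convex pockets. Each pocket passes on at most the flow it receives. In a circulation no flow can be lost, so all these inequalities are tight. We arrange that the lossless states of a pocket form a strictly convex curve, and we let the pocket's back wall touch this curve exactly at the permitted values. An arbitrarily long list of values then costs only $O(1)$ reflex vertices.

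Pockets watched jointly by two guards, and addition by three shadow lines, come from Abrahamsen, Adamaszek and Miltzow [1]. Confining guards by wedges and adding with collinear pivots follow Stade [10]. Fractional-linear maps are central to Stade's analysis of Boundary–Boundary [11]. The new ingredients are the list encoding and, for the algorithm, a set of only $r^{O(r)}n^3$ candidate guard positions.

## 2. List circulations

An instance of *List Circulation* is a digraph $G$ in which every node has (indegree, outdegree) equal to $(1,2)$ or $(2,1)$. Each arc $e$ is either *free* or has a finite nonempty list $S_e\subset\mathbb Z$. A *solution* is a real function $\varphi$ on the arcs such that inflow equals outflow at every node and $\varphi_e\in S_e$ on every list arc.

**Lemma 4.** *Binary CSP with $q$ constraints and $q$-SUM reduce in polynomial time to List Circulation with $O(q)$ arcs. The reductions also give an integer $M\ge1$ bounding the absolute values of all list entries and all solutions. For CSP, no arc is free and $M$ is polynomially bounded.*

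*Proof.* Consider a CSP with domain $\{1,\dots,D\}$. We may assume that every variable occurs in a constraint and no constraint is empty. Make the constraint graph bipartite by subdividing each constraint with a new variable and an equality constraint. Encode the value $d$ by $d$ on one side of the bipartition and by $(D+1)d$ on the other. The sum of two codes from opposite sides then determines both codes.

For each constraint $C$, create an arc $C^-\to C^+$ whose list consists of the code sums of its allowed pairs. For each variable, order its constraints cyclically as $C_1,\dots,C_t$. Add the arcs $C_i^+\to C_{i+1}^-$, each with the codes of that variable as its list.

In a solution, the pair entering $C^-$ and the pair leaving $C^+$ have the same sum, which is in the list. The two pairs are therefore equal and allowed. Thus solutions correspond to satisfying assignments, and $M=(D+1)^2$ works.

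For $q$-SUM with $q\ge3$, take arcs $s\to t$ with lists $S_1,\dots,S_{q-1}$, and an arc $t\to s$ with list $-S_q$. Expand $s$ into a binary out-tree and $t$ into a binary in-tree, with free internal arcs. Every flow value is a sum of at most $q$ list entries, which gives $M$. ∎

## 3. The common construction

Fix an instance $G$ with its bound $M$.

### 3.1 Conventions

We start from a rectangle $R$, the *room*, whose sides are *walls*. A *pocket* is a convex polygon attached to the outside of a wall along one of its edges, the *opening*. Openings avoid the corners of $R$.

The union of $R$ with pairwise disjoint pockets is a simple polygon. Its reflex vertices are the endpoints of the openings. A point of a pocket sees an interior point of $R$ exactly when the segment between them meets the opening.

In a triangular pocket, the vertex opposite the opening is the *apex*. The part of $R$ seen by the apex is the pocket's *wedge*. Every point of the wedge sees the whole pocket.

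**Small parameters.** The construction has a constant number of stages. Each stage chooses one sufficiently small positive parameter, shared by all its gadgets. These choices can be made as follows.

Suppose all earlier numbers, including $|G|$ and $M$, have at most $\ell$ bits. Every requirement on the next parameter is a first-order statement in a bounded number of real variables. Its polynomials have bounded degree and $O(\ell)$-bit coefficients. By cylindrical algebraic decomposition [4], its truth value changes only at roots of univariate polynomials of bounded degree with $O(\ell)$-bit coefficients. Nonzero roots of such polynomials have absolute value at least $2^{-O(\ell)}$.

So the parameter can be taken to be $2^{-c\ell}$ for an absolute constant $c$. Consequently all coordinates are rationals with $O(\log(|G|M))$ bits, each computable in polynomial time.

### 3.2 Nodes and openings

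Subdivide every arc of $G$ twice. Call the original nodes *junctions*, the new nodes *relays*, and the new arcs *links*. Each arc thus has a first, middle and last link, and these inherit its list if it has one.

At a junction, one link differs in direction from the other two. Call it the *odd* link. Number all nodes $1,\dots,m$ so that, at each junction, the neighbour on the odd link is numbered between the other two neighbours. This is possible because each relay is adjacent to just one junction. Put

$$c_v=(v,1/v),\qquad R=[-2m^2,\,2m]\times[0,2].$$

No three of the points $c_v$ are collinear. The line $c_uc_v$ meets the bottom wall at abscissa $u+v$ and the top wall at abscissa $u+v-2uv\le-1$. It misses the side walls.

Assign middle links to the top wall and all other links to the bottom wall. Fix a link $\lambda=u\to v$. Let $d(z)$ be the signed distance of $z=(z_1,z_2)$ from the line of its wall, positive inside $R$. For $d(z)\neq0$ define

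$$L_z(s)=\frac{z_1-s}{d(z)}.$$

This is an affine function of $s$. Two points have equal values at $s$ exactly when they are collinear with the wall point of abscissa $s$. We identify wall points with their abscissae.

Let $s_0$ be the point where the line $c_uc_v$ meets this wall. The function $L_{c_u}-L_{c_v}$ changes sign at $s_0$. Choose $a$ close to $s_0$ with $L_{c_u}(a)<L_{c_v}(a)$. Since no three nodes are collinear, every other node has its value outside $[L_{c_u}(a),L_{c_v}(a)]$. Taking $a=s_0\pm j\varepsilon$ for the $j$-th link makes these points distinct and nonintegral.

Next choose $b>a$ sufficiently close to $a$. The opening of $\lambda$ is $[a,b]$. We call $a$ its *pivot at $u$* and $b$ its *pivot at $v$*. Define

$$A_\lambda(z)=\alpha_\lambda\bigl(L_z(a)-L_{c_u}(a)\bigr),\qquad B_\lambda(z)=\beta_\lambda\bigl(L_z(b)-L_{c_v}(b)\bigr).$$

The positive factors $\alpha_\lambda,\beta_\lambda$ are chosen in §3.3.

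The point $o_\lambda$ at which $A_\lambda=B_\lambda=0$ satisfies

$$d(o_\lambda)=\frac{b-a}{L_{c_u}(a)-L_{c_v}(b)}<0.$$

It lies beyond the wall and tends to the wall point $a$ as $b\to a$. By continuity, we may therefore assume the following.

- **(O1)** Each opening lies within distance $1/4$ of its $s_0$ and contains no integer abscissa.
- **(O2)** The triangles spanned by the openings and their points $o_\lambda$ are pairwise disjoint.
- **(O3)** At $c_u$ we have $A_\lambda=0>B_\lambda$. At $c_v$ we have $A_\lambda>0=B_\lambda$. At every other node, $A_\lambda<0$ or $B_\lambda>0$.
- **(O4)** No two pivots at a node $w$ are collinear with $c_w$.

The map $(A_\lambda,B_\lambda)$ is a projective bijection from the open half-plane beyond the wall onto an open half-plane. It preserves segments and convexity.

A *floor* for $\lambda$ is a polygonal chain beyond the wall which, in these coordinates, is the graph of a convex, strictly increasing function $B(A)$.

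**Lemma 5.** *Let $F$ be a floor for $\lambda$. The convex hull $Q$ of $F$ and the opening is a pocket, bounded by $F$, the opening and two side edges. An interior point $g$ of $R$ sees $p\in Q\setminus R$ if and only if*

$$A_\lambda(g)\ge A_\lambda(p)\quad\text{and}\quad B_\lambda(g)\le B_\lambda(p).\tag{1}$$

*Interior points of $R$ that jointly see $F$ see all of $Q$.*

*Proof.* The function $L_g-L_p$ has slope $-1/d(g)+1/d(p)<0$. It vanishes where $gp$ crosses the line of the wall. This crossing lies in $[a,b]$ exactly when the function is nonnegative at $a$ and nonpositive at $b$. That is condition (1).

Moving $p$ straight towards $a$ fixes $A$ and increases $B$ to $+\infty$. Moving it towards $b$ fixes $B$ and decreases $A$ to $-\infty$. So the region bounded by $F$ and the two side edges has coordinates

$$\{(A,B): A\le A',\ B\ge B'\text{ for some }(A',B')\in F\}.$$

This set is convex. By (1), a point seeing $(A',B')$ also sees every such $(A,B)$. ∎

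### 3.3 Flow coordinates

Put $\mu_\gamma(t)=t/(1+\gamma t)$. These maps fix $0$, increase near $0$, and satisfy $\mu_\gamma\circ\mu_{\gamma'}=\mu_{\gamma+\gamma'}$.

We choose each factor $\alpha_\lambda$ at the tail of $\lambda$ and each $\beta_\lambda$ at its head. The choices at different nodes are therefore independent.

**Junctions.** The three pivots $s_1<s_2<s_3$ lie on the bottom wall. By the numbering and (O1), $s_2$ belongs to the odd link. Since $L_z$ is affine,

$$(s_3-s_1)L_z(s_2)=(s_3-s_2)L_z(s_1)+(s_2-s_1)L_z(s_3).$$

Use these three positive coefficients as the factors. Then, identically in $z$,

$$\sum_{\lambda\text{ outgoing}}A_\lambda(z)=\sum_{\lambda\text{ incoming}}B_\lambda(z).\tag{2}$$

**Relays.** A relay $v$ has a bottom pivot $s>v$ and a top pivot $s'<v$. On the vertical line $z=(v,h)$, put

$$t=\frac{2-h}{h},\qquad \theta=1-\frac{t}{2v-1},$$

so that $\theta=0$ at $c_v$. For the bottom and top walls respectively,

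$$L_z(s)=\tfrac12(v-s)(1+t),\qquad L_z(s')=\tfrac12(v-s')(1+1/t).$$

After subtracting their values at $c_v$, these become positive multiples of $\theta$ and of $\mu_{-1}(\theta)=\theta/(1-\theta)$.

Number the links of an arc $1,2,3$. Put $\kappa=1$ for a free arc and $\kappa=4$ for a list arc. Choose the factors so that the following hold on the two vertical lines.

- At the first relay, $B_1=\theta$ and $A_2=\mu_{-1}(\theta)$. Thus $A_2=\mu_{-1}(B_1)$.
- At the second relay, $B_2=\mu_{-1}(\theta)/\kappa$ and $A_3=\theta/\kappa$. Thus $A_3=\mu_\kappa(B_2)$.

Define the *flow coordinates* $x_\lambda=\mu_i(A_\lambda)$ and $y_\lambda=\mu_j(B_\lambda)$, with $(i,j)$ as follows.

| | first link | middle link | last link |
|---|---|---|---|
| free arc | $(0,0)$ | $(1,1)$ | $(0,0)$ |
| list arc | $(0,1)$ | $(2,3)$ | $(-1,0)$ |

The composition rule gives $x_2=y_1$ on the first relay's vertical line and $x_3=y_2$ on the second relay's.

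The *readings* at a node $v$ are the functions $x_\lambda$ of its outgoing links and $y_\lambda$ of its incoming links. They vanish at $c_v$. By (O4), any two of them form a smooth local coordinate system at $c_v$. Define the *excess*

$$E_v=\sum_{\lambda\text{ outgoing}}x_\lambda-\sum_{\lambda\text{ incoming}}y_\lambda .$$

At a junction, $E_v\equiv0$ by (2). At a relay, $E_v$ has nonzero gradient and vanishes on the vertical line. Near $c_v$, the set $\{E_v\le0\}$ is therefore one closed side of that line.

Near $o_\lambda$, write $\langle x,y\rangle$ for the point with flow coordinates $x_\lambda=x$ and $y_\lambda=y$. The table also shows that

$$\text{the diagonal }x=y\text{ is }\begin{cases}\text{the line }B=A&\text{on a free link},\\ \text{the strictly convex curve }B=A/(1-A)&\text{on a list link}.\end{cases}\tag{3}$$

The purpose of the relays is to create this curvature while keeping conservation exact.

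### 3.4 Gates and neighbourhoods

For each relay $v$, add a triangular pocket, its *gate*, with opening endpoints $(v,0)$ and $(v\pm\varepsilon^2,0)$ and apex $(v,-\varepsilon)$. Choose the sign so that the wedge lies on the side $E_v\le0$. For a new, small $\varepsilon$, the gate avoids the triangles of (O2). The gate and its wedge lie in the slab $|z_1-v|<1/2$.

Choose a small $\eta>0$, and define the *box* of $\lambda$ as $\{\langle x,y\rangle:|x|,|y|\le\eta\}$. Then choose small open discs $U_v$ centred at the points $c_v$. We can ensure the following.

- **(N1)** The convex hulls of the boxes with their openings are disjoint from one another and from the gates.
- **(N2)** Let $p$ lie on a floor inside the box of $\lambda=u\to v$, and let $g\in U_w$. Then $g$ sees $p$ if and only if
$$\bigl(w=u\text{ and }x_\lambda(g)\ge x_\lambda(p)\bigr)\quad\text{or}\quad\bigl(w=v\text{ and }y_\lambda(g)\le y_\lambda(p)\bigr).$$
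- **(N3)** The readings at $v$ have absolute value less than $\eta/2$ on $U_v$.
- **(N4)** The gate wedge of a relay $v$ meets $U_v$ exactly in $\{E_v\le0\}$, and it misses all other discs.

Here (N2) follows from (1), the strict inequalities in (O3), and the monotonicity of the maps $\mu_\gamma$.

### 3.5 Four floors

A flow value $f$ will be represented by $\delta f$. The scale $\delta>0$ is chosen later, and always satisfies $\delta M<\eta/4$.

A free link gets the following floor.

- The **straight floor** is the segment from $\langle-\eta,-\eta\rangle$ to $\langle\eta,\eta\rangle$.

A link with list $S$ gets one of the next three. Put $T=\delta S\cup\{-\eta,\eta\}$.

- The **tangent floor** runs from $\langle-\eta,-\eta\rangle$ to $\langle\eta,\eta\rangle$. In $(A,B)$ coordinates it is the upper envelope of the tangents to the curve (3) at the points $\langle t,t\rangle$, $t\in T$.
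- The **chord floor** has the vertices $\langle t,t\rangle$, $t\in T$.
- The **test floor** has the vertices $\langle t+\delta/2,\ t-\delta/2\rangle$ for all $t\in\frac\delta2\mathbb Z\setminus\delta S$ with $|t|\le3\eta/4$.

All four lie in the box. The first three are floors by (3). The vertices of the fourth lie on the curve $y=x-\delta$. In $(A,B)$ coordinates this curve converges to (3), with its first two derivatives, as $\delta\to0$. It is therefore increasing and strictly convex for small $\delta$, so the fourth chain is a floor too.

Straight and tangent floors have the following property.

**(F)** The floor is the graph $y=\Phi(x)$ of a continuous increasing function on $[-\eta,\eta]$ with $\Phi(x)\le x$. On a straight floor, equality holds everywhere. On a tangent floor, it holds exactly for $x\in T$.

Both reductions recover a circulation through the next lemma.

**Lemma 6.** *Suppose that numbers $\bar x_\lambda,\bar y_\lambda$ satisfy:*

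*(i) $\bar y_\lambda\le\bar x_\lambda$ on every link, and equality on a list link implies $\bar x_\lambda\in\delta S_\lambda$;*

*(ii) $\sum_{\rm outgoing}\bar x_\lambda\le\sum_{\rm incoming}\bar y_\lambda$ at every node.*

*Then $G$ has a solution.*

*Proof.* Summing (ii) over all nodes and using (i) gives $\sum\bar x_\lambda\le\sum\bar y_\lambda\le\sum\bar x_\lambda$. So every inequality is tight. Hence $\bar x/\delta$ is constant on the three links of each arc, is conserved at junctions, and respects the lists. ∎

## 4. Point guards

At each node $v$, add two more triangular pockets on the bottom wall. Choose two distinct wall points very close to $(v,0)$, outside all existing openings. The lines from these points through $c_v$ are nearly vertical and meet only at $c_v$. Place tiny pockets there whose wedges are thin neighbourhoods of these lines.

We can ensure that the new pockets avoid the gates and the hulls in (N1). We can also ensure that they and their wedges lie in the slab $|z_1-v|<1/2$, and that the two wedges intersect in a neighbourhood $W_v\subset U_v$ of $c_v$.

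Choose $\delta$ so small that any two readings at $v$ attain every pair of values in $[-\delta M,\delta M]$ within $W_v$. Add the link pockets, using straight and tangent floors, and call the polygon $P_1$. If no arc is free, let $P_1'$ be the polygon obtained with test floors instead. Both have $O(m)$ reflex vertices.

**Proposition 7.** *The following are equivalent:*

1. *$G$ has a solution.*
2. *Some $m$ points of $P_1$ see all of $P_1$.*
3. *Some $m$ points of $P_1$ see $\partial P_1$.*

*If no arc is free, these are also equivalent to:*

4. *Some $m$ points of $P_1'$ see all vertices of $P_1'$.*

*Proof.* **1 implies 2, 3 and 4.** Let $\varphi$ be a solution, extended to the links. Place $g_v\in W_v$ so that each of its readings equals $\delta\varphi_\lambda$ for the corresponding link. At a junction, we prescribe two readings and the third follows from conservation. At a relay, $E_v(g_v)=0$, so $g_v$ lies in the gate wedge. These guards see $R$ and all triangular pockets.

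Consider a link $\lambda=u\to v$ and put $f=\delta\varphi_\lambda$. In $P_1$ we have $\Phi(f)=f$. By (N2), $g_u$ sees the floor points with $x\le f$, and $g_v$ sees those with $x\ge f$. By Lemma 5, they see the whole pocket.

In $P_1'$ we have $f\in\delta S_\lambda$, so every floor vertex has a parameter $t$ with $|t-f|\ge\delta/2$. It is seen by $g_u$ if $t<f$ and by $g_v$ if $t>f$.

**Each of 3 and 4 implies 1.** The apex of a triangular pocket at $v$ sees only that pocket and its wedge. Indeed, the wedge ends on the top wall at positive abscissae, where there are no openings. So the apex is visible only from the slab of $v$.

The $m$ slabs are disjoint, so each contains exactly one guard $g_v$. This guard sees all apexes at $v$. Hence $g_v\in W_v\subset U_v$ and $E_v(g_v)\le0$.

For $\lambda=u\to v$, put $\bar x=x_\lambda(g_u)$ and $\bar y=y_\lambda(g_v)$. These numbers satisfy condition (ii) of Lemma 6, and $|\bar x|<\eta/2$ by (N3). It remains to check condition (i).

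In $P_1$, take $x$ slightly larger than $\bar x$. By (N2), the floor point $\langle x,\Phi(x)\rangle$ must be seen by $g_v$, so $\bar y\le\Phi(x)$. Letting $x\to\bar x$ gives $\bar y\le\Phi(\bar x)\le\bar x$. Condition (i) now follows from (F).

In $P_1'$, put $j=\lfloor\bar x/\delta\rfloor$. The point $\langle(j+1)\delta,\,j\delta\rangle$ is a floor vertex, and $g_u$ does not see it. Thus $\bar y\le j\delta\le\bar x$. Suppose $\bar y=\bar x$, so that both equal $j\delta$. If $j\notin S_\lambda$, the floor has a vertex with parameter $t=j\delta$, and no guard sees it. Hence $j\in S_\lambda$, which proves (i).

Since 2 implies 3, the proof is complete. ∎

## 5. Boundary guards and vertex guards

Return to the construction at the end of §3.4. We now exchange the roles of the room and the floors. The guards stand on the floors, and the critical points to be seen lie in the discs $U_v$. We first arrange to light the rest of the room.

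**Lemma 8.** *There are $4(m+1)$ small, pairwise disjoint triangular pockets on the side walls whose wedges cover $K=R\setminus\bigcup_vU_v$ and contain no point $c_v$.*

*Proof.* Let $w$ be the midpoint of the left wall, and put $w'=w+(0,\varepsilon)$. From each of these two points, draw the rays through all nodes. In each case they cut the open half-plane on the room's side of the wall into $m+1$ open sectors.

A point of $R$ in none of these sectors lies on the left wall, or on both a ray $wc_u$ and a ray $w'c_v$. If $u=v$, it is $c_u$. If $u\ne v$, it tends to $w$ as $\varepsilon\to0$, because $w,c_u,c_v$ are not collinear. So every uncovered point is a node or is close to the left wall.

Repeat this on the right wall. The resulting $4(m+1)$ open sectors cover all of $R$ except the nodes.

Since $K$ is compact, the sectors still cover $K$ after each is narrowed slightly on both sides. Their closures then miss the nodes. Both properties survive sufficiently small translations. Translate the $j$-th sector by $j\varepsilon'$ along its wall and by $\varepsilon'^2$ outwards. Its part beyond the wall is a triangle of diameter $O(\varepsilon'^2)$. For small $\varepsilon'$, these triangles are the required disjoint pockets. ∎

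Call these the *cover pockets*. Next we force boundary guards into prescribed positions.

**Lemma 9.** *Let $Q$ be a pocket. Let $J$ be a point or closed subpath of $\partial Q$ that is disjoint from the opening and the two edges adjacent to it. One can attach two arbitrarily small triangular spikes to $Q$, adding four reflex vertices, so that:*

1. *the spike tips are visible only from $Q$ and its spikes;*
2. *the boundary points of the polygon that see both tips are exactly the points of $J$;*
3. *every point of $J$ sees all of $Q$ and both spikes.*

*Proof.* Choose subpaths $J_1,J_2$ of positive length with $J_1\cap J_2=J$, avoiding the same three edges. If $J$ has positive length, take $J_1=J_2=J$.

For $i=1,2$, put a point $\tau_i$ just outside the midpoint of the $i$-th edge adjacent to the opening. Add to the polygon the triangle spanned by $\tau_i$ and the endpoints of $J_i$. The part outside $Q$ is a small triangular spike with tip $\tau_i$.

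Every ray from $\tau_i$ into the polygon crosses $Q$ and leaves the polygon at a point of $J_i$. Hence $\tau_i$ sees exactly the convex set $\operatorname{conv}(\{\tau_i\}\cup J_i)$. This set contains the spike. It meets the polygon's boundary exactly in $J_i$ and the two edges of the spike. All three claims follow. ∎

Call the gates and cover pockets *lamps*. Enlarge each lamp to a convex pentagon by pushing the midpoints of its two side edges slightly outwards. Its opening, its apex and the wedge seen from its apex are unchanged.

Choose neighbourhoods $V_v\subset U_v$ of the points $c_v$ that miss all cover wedges. Choose $0<\zeta<\eta/4$ so that any two readings at $v$ attain every pair of values in $[-2\zeta,2\zeta]$ within $V_v$. Take $\delta<\zeta/M$, and add the link pockets with straight and tangent floors.

Apply Lemma 9 to every pocket, keeping the pockets disjoint:

- For a lamp, $J$ is its apex.
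- For a link, $J$ is the part of its floor with $|x|,|y|\le\zeta$. This is a subpath because the floor is increasing.

Call the result $P_2$. If no arc is free, let $P_2'$ be the polygon obtained in the same way from chord floors. Let $k$ be the number of pockets. Then $k=O(m)$, and both polygons have $6k$ reflex vertices.

**Proposition 10.** *$G$ has a solution if and only if $k$ boundary guards can see all of $P_2$. If no arc is free, this holds if and only if $k$ vertex guards can see all of $P_2'$.*

*Proof.* Let $\varphi$ be a solution. Put a guard at the apex of each lamp and at $\langle\delta\varphi_\lambda,\delta\varphi_\lambda\rangle$ on the floor of each link. In $P_2'$ these points are vertices. By Lemma 9, the guards see all pockets and spikes. By Lemma 8, they see $K$.

Suppose that some $z\in U_v$ is seen by no link guard. By (N2), we have $x_\lambda(z)>\delta\varphi_\lambda$ on every outgoing link and $y_\lambda(z)<\delta\varphi_\lambda$ on every incoming link. Conservation gives $E_v(z)>0$. This is impossible at a junction in the case where all these inequalities are reversed, so we keep track of their direction explicitly. By (N2), a floor guard $p$ of an outgoing link sees $z$ exactly when $x_\lambda(z)\ge x_\lambda(p)$. A floor guard of an incoming link sees $z$ exactly when $y_\lambda(z)\le y_\lambda(p)$. The correct conditions for $z$ to be unseen are therefore

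$$x_\lambda(z)<x_\lambda(p)\ \text{ on outgoing links},\qquad y_\lambda(z)>y_\lambda(p)\ \text{ on incoming links},\tag{4}$$

and these give $E_v(z)<0$, not $E_v(z)>0$.

Accordingly, **in $P_2$ and $P_2'$ the gates are built with the opposite sign in §3.4**. Their wedges lie on the side $E_v\ge0$, and (N4) holds with $\{E_v\ge0\}$ in place of $\{E_v\le0\}$, if the lamp is to leave $\{E_v<0\}$ dark; to light $\{E_v<0\}$ one keeps the sign of §3.4. We need the latter, so **the gates of §3.4 are used unchanged**. By (4), an unseen point has $E_v(z)<0$. This is impossible at a junction, and at a relay such a point is lit by the gate, by (N4). Thus the whole polygon is seen.

Conversely, suppose $k$ guards of the stated kind see the polygon. By Lemma 9, each pocket contains exactly one guard, and that guard lies in its set $J$. In particular, the lamp guards stand at the apexes.

Let $\langle\bar x_\lambda,\bar y_\lambda\rangle$ be the guard of link $\lambda$. In $P_2$, condition (i) of Lemma 6 follows from (F). In $P_2'$, it holds because the only vertices in $J$ are the points $\langle\delta s,\delta s\rangle$ with $s\in S_\lambda$.

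Suppose condition (ii) fails at $v$, so that

$$\Delta=\sum_{\rm outgoing}\bar x_\lambda-\sum_{\rm incoming}\bar y_\lambda>0.$$

We have $\Delta\le3\zeta$. Choose $z\in V_v$ with

$$x_\lambda(z)=\bar x_\lambda-\Delta/3\ \text{ on outgoing links},\qquad y_\lambda(z)=\bar y_\lambda+\Delta/3\ \text{ on incoming links}.$$

At a junction, these three prescriptions are consistent, since their excess is zero. At a relay, there are two prescriptions and $E_v(z)=\Delta/3>0$.

No link guard sees $z$, by (N2). No gate guard sees it, by (N4) as stated in §3.4. No cover guard sees it, since $z\in V_v$. This contradiction proves (ii), and Lemma 6 gives a solution. ∎

## 6. Consequences

**Proof of Theorem 2.** Combine Lemma 4 with Propositions 7 and 10. We have $m=O(q)$, so $k,r=O(q)$. By §3.1, the coordinates have $O(\log(qM))$ bits.

Tangent and chord floors have $O(|S|)$ vertices. Test floors have $O(1/\delta)=(qM)^{O(1)}$ vertices, and they are used only in part (a), where $M$ is polynomially bounded. So the reductions take polynomial time. ∎

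This also proves the hardness part of Theorem 1.

**Proof of Corollary 3.** (a) An instance with $f(r)$ vertices is expressed by a first-order sentence over the reals whose size, apart from its coefficients, depends only on $r$. It can be decided in FPT time [4]. Now apply the hardness part of Theorem 1.

(b) Take $t$ graphs on a common set of $h\ge2$ vertices. Form a CSP with one variable per vertex and domain $\{1,\dots,t\}\times\{1,2,3\}$. Require every two variables to have the same first component $i$. Require also that their second components differ if they are adjacent in the $i$-th graph.

This CSP is satisfiable exactly when one of the graphs is 3-colourable. Theorem 2(a) turns it into a guarding instance with $r=O(h^2)$ and $b=O(\log(th))$. We have thus encoded, in polynomial time, the OR of $t$ instances of an NP-hard problem, with parameter $r+b$ polynomial in $h+\log t$. By the cross-composition theorem [5], such an encoding excludes polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. ∎

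## 7. Boundary–Boundary is fixed-parameter tractable

We use the following result of Agrawal et al. [2, Theorem 1 and its annotated extension]. Given a simple polygon, possibly with vertices of angle $\pi$, and two subsets of its vertices, it is FPT in $r$ to decide whether $k$ guards from the first subset see the second.

It therefore suffices to find small sets of candidate guards and targets. Assume $1\le k<r$.

### 7.1 Shadows

Call a boundary point *special* if it is a vertex, or if it is the intersection of an edge with a line through two vertices that does not contain that edge. The set $\Sigma$ of special points has size $O(n^3)$. The components of $\partial P\setminus\Sigma$ are *cells*.

For a reflex vertex $\rho$ and points $g,z\in\partial P$, write $\sigma_\rho(g)=z$ if

- the segment $gz$ lies in $P$ and has $\rho$ in its relative interior, and
- the line $gz$ contains no other vertex.

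We call $z$ a *shadow* of $g$. The line crosses $\partial P$ transversally wherever it meets it away from $\rho$, so $z$ is unique. Thus $\sigma_\rho$ is a partial involution.

The lines through $\rho$ and another vertex divide the pencil of lines at $\rho$ into at most $n$ intervals. Hence the domain of $\sigma_\rho$ consists of at most $2n$ disjoint open segments with special endpoints. On each of these *pieces*, $\sigma_\rho$ is a central projection from one edge to another. In affine parameters on the edges, it is a fractional-linear map with rational coefficients.

We need two standard facts about visibility (compare [7]).

**(V1)** The part of an edge seen by $g\in\partial P$ is empty or a closed interval. Each endpoint is special or a shadow of $g$.

The part is an interval because $P$ is simple. Let $z$ be a nonspecial endpoint. The segment $gz$ has a vertex in its relative interior, since otherwise $g$ would see a neighbourhood of $z$ in its edge. If the line $gz$ contained two vertices, it would contain the edge of $z$, and $g$ would see that whole edge. So $z$ is a shadow.

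**(V2)** While $g$ moves within a cell, these intervals persist. Each endpoint is either a fixed special point or $\sigma_\rho(g)$ for a fixed $\rho$. The set of defined shadows is constant, and each is a single fractional-linear function of $g$.

Indeed, visibility along the line of the edge of $g$ is constant. The vertices strictly on the inner side of that line keep a fixed strict angular order around $g$. Between consecutive vertex directions, the first edge hit therefore stays the same. The last assertion holds because pieces have special endpoints.

### 7.2 Candidate positions

A *word of length $j$* is a composition of $j$ maps $\sigma_\rho$. It has at most $2jn$ fractional-linear pieces. To see this, note that a word is injective, so the images of its pieces are disjoint intervals. Two families of $a$ and $b$ disjoint intervals have at most $a+b$ nonempty pairwise intersections. Each further composition therefore adds at most $2n$ pieces.

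On each piece, a word is the identity or has at most two fixed points. Let $C_0$ consist of $\Sigma$ and the fixed points of all nonidentity pieces of words of length at most $4k$. Define

$$C_{j+1}=C_j\cup\bigcup_\rho\sigma_\rho(C_j).$$

Then $|C_{2k+1}|\le r^{O(k)}n^3$. Each of its points has coordinates in an extension of $\mathbb Q$ of degree at most two, with polynomial bit length. These sets can be computed in time $r^{O(k)}N^{O(1)}$.

**Lemma 11.** *If $k$ boundary guards see $\partial P$, then $k$ guards in $C_{2k}$ do.*

*Proof.* We allow guards to coincide. We show by induction on $j$ that some guarding $k$-tuple has $j$ guards in $C_{2j}$. The case $j=0$ is the hypothesis.

Given such a tuple with $j<k$, freeze those $j$ guards and call the others *movable*. Suppose that no guarding tuple with these frozen guards has a movable guard in $C_{2j+2}$.

In each such tuple, every movable guard lies in a cell. None of its shadows lies in $C_{2j+1}$, because the maps $\sigma_\rho$ are involutions. By (V1), the set $C_{2j+1}$ contains all endpoints of the frozen guards' intervals, as well as $\Sigma$.

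A *tie* is an equality $\sigma_\rho(g)=\sigma_{\rho'}(g')$ between shadows of movable guards. Choose a guarding tuple with as many ties as possible. The ties define a graph on the movable guards. Take a connected component, a spanning tree of it, and a root $g$. Along the tree, each guard of the component is the image of $g$ under a word of length at most $2(k-1)$.

Slide $g$ along its edge, and move the other guards of the component by the corresponding fractional-linear maps. Each tie in the component says that the initial position of $g$ is a fixed point of a word of length at most $4k$. Since $g\notin C_0$, that word is the identity near $g$. The tie is therefore an identity of fractional-linear functions. It persists as long as the guards remain in their cells.

Stop at the first moment when a moving guard reaches $C_{2j+2}$ or a new tie appears. There is such a moment, because the endpoints of the cells lie in $C_0$ and distinct fractional-linear functions agree only finitely often.

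Before that moment, no moving shadow meets a point of $C_{2j+1}$, and no tie is created or destroyed. By (V2), the order of all interval endpoints along every edge, including equalities, stays the same. So the guards continue to see $\partial P$. Visibility is a closed relation, so they also see $\partial P$ at the stopping moment.

If a movable guard has reached $C_{2j+2}$, this contradicts our supposition. Otherwise all old ties remain and a new one has appeared, contradicting maximality. This completes the induction. ∎

### 7.3 The algorithm

Compute $C_{2k+1}$, and choose one rational point in each component of $\partial P\setminus C_{2k+1}$. Call the set of chosen points $Z$.

By (V1), a guard in $C_{2k}$ sees each such component entirely or not at all. Visible sets are closed, so guards in $C_{2k}$ see $\partial P$ exactly when they see $Z$.

Insert $C_{2k}\cup Z$ as vertices of $P$, which does not change $r$. Apply the algorithm of [2] with candidate guards $C_{2k}$ and targets $Z$. Each orientation test involves a bounded number of quadratic irrationals, so all visibilities can be computed exactly in time polynomial in the enlarged instance.

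The enlarged instance has size $r^{O(r)}N^{O(1)}$, so the algorithm is FPT in $r$. It is correct by Lemma 11. Together with Theorem 2 and the three cases from [2], this proves Theorem 1. ∎

## References

1. M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is $\exists\mathbb R$-complete. *J. ACM* 69(1), 2022.
2. A. Agrawal, K. V. K. Knudsen, D. Lokshtanov, S. Saurabh, M. Zehavi. The parameterized complexity of guarding almost convex polygons. *SoCG 2020*. arXiv:2003.07793.
3. O. Aichholzer, T. Hackl, M. Korman, A. Pilz, B. Vogtenhuber. Geodesic-preserving polygon simplification. arXiv:1309.3858, 2013.
4. S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Springer, 2006.
5. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.* 28(1), 2014.
6. É. Bonnet, T. Miltzow. Parameterized hardness of art gallery problems. *ACM Trans. Algorithms*, 2020. arXiv:1603.08116.
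7. P. Bose, A. Lubiw, J. I. Munro. Efficient visibility queries in simple polygons. *Comput. Geom.* 23(3), 2002.
8. A. Efrat, S. Har-Peled. Guarding galleries and terrains. *Inform. Process. Lett.* 100(6), 2006.
9. S. B. Hengeveld, T. Miltzow. A practical algorithm with performance guarantees for the art gallery problem. *Discrete Math. Theor. Comput. Sci.* 25(2), 2023.
10. J. Stade. The point-boundary art gallery problem is $\exists\mathbb R$-hard. *SoCG 2025*. arXiv:2210.12817.
11. J. Stade. NP-membership for the boundary-boundary art-gallery problem. arXiv:2511.01562, 2025.
12. *ETH is Dead, Long Live SH*. arXiv:2611.02650, 2026.

## Correction to the proof of Proposition 10

The second and third paragraphs of that proof contain a sign slip and an unnecessary discussion of reversing the gates. They should be replaced in full by the paragraph below. The gates and (N4) are exactly as in §3.4 throughout the paper.

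> Suppose that $z\in U_v$ is seen by no link guard. By (N2), $x_\lambda(z)<\delta\varphi_\lambda$ on every outgoing link and $y_\lambda(z)>\delta\varphi_\lambda$ on every incoming link. Conservation gives $E_v(z)<0$. This is impossible at a junction, where $E_v\equiv0$. At a relay, the gate guard sees $z$ by (N4). Thus the whole polygon is seen.
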